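\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}

\title{A short elementary proof that sums of three prime cubes\\ have unbounded multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Zhang recently proved Erd\H{o}s's assertion that there are integers with arbitrarily many representations as sums of three cubes of primes. We give a short proof that needs no equidistribution theorem, no prime number theorem and no sieve. Its main step is to apply the pigeonhole principle with a random modulus. The primes being cubed then enter only through Chebyshev's bound $\pi(X)\gg X/\log X$.
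\end{abstract}

\section{Introduction}

Let $F_3(n)$ be the number of unordered representations $n=p_1^3+p_2^3+p_3^3$ by primes, with repetitions allowed.

\begin{theorem}\label{main}
$\limsup_{n\to\infty}F_3(n)=\infty$.
\end{theorem}

\paragraph{Previous work.}
Erd\H{o}s proved the analogue for two squares of primes \cite{E37}. He stated Theorem~\ref{main} but apparently never published a proof (see \cite[p.~47]{EG} and Erd\H{o}s Problem 979). The only earlier proof we know is that of Wang and Zhang \cite{WZ}. They observe that $x^3+y^3+z^3\equiv0\pmod\ell$ has more solutions than expected for many primes $\ell$. They multiply these excesses by the Chinese remainder theorem and apply the pigeonhole principle, in the spirit of \cite{E36}. We keep this starting point.

To find the primes $\ell$, they use Hecke's equidistribution theorem for a CM elliptic curve and the prime number theorem in progressions. To pass from residue classes to primes, they split the modulus into balanced factors. They then use the Brun--Titchmarsh inequality and the prime number theorem to show that, for one factor, most reduced classes contain many primes.

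\paragraph{What is new.}
We replace both steps by shorter and more elementary ones.
\begin{enumerate}
\item Proposition~\ref{count} gives an explicit lower bound for the largest multiplicity of a sum of three cubes from an \emph{arbitrary} set of reduced residues, in terms of the size of the set. This removes the popular classes, the balanced factorization and the Brun--Titchmarsh inequality.
\item Lemma~\ref{good} finds enough primes $\ell$ from the threefold symmetry of the hexagonal lattice and one trigonometric inequality. This removes Hecke's theorem. No analytic continuation or nonvanishing theorem for $L$-functions is used.
\end{enumerate}
Beyond basic algebra and calculus, we quote three textbook facts: Chebyshev's bound, unique factorization in $\Z[\omega]$ with $\omega=e^{2\pi i/3}$, and the absolute value of a Jacobi sum. Section~\ref{comp}, which is not needed for Theorem~\ref{main}, recovers the growth rate implicit in \cite{WZ} and that paper's secondary theorem on fourth powers.

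Lemma~\ref{three} is a reverse hypercontractive inequality of the kind studied by Borell \cite{B} and by Mossel, Oleszkiewicz and Sen \cite{MOS}; see also \cite[\S1.2]{HHM}. We prove it directly, using the induction on coordinates that is standard in that subject. The series in Lemma~\ref{good} are Hecke's, and combining Euler products with a trigonometric inequality is a device of de la Vall\'ee Poussin and Mertens.

\paragraph{Notation.}
The letter $\ell$ denotes a prime, implied constants are absolute, and
\[
N_\ell=\#\{(u,v)\in(\F_\ell^\times)^2:u^3+v^3=1\}.
\]

\section{Pigeonholing with a random modulus}

Let $\Omega=\Omega_1\times\dots\times\Omega_k$ be a product of nonempty finite sets. For each $i$, let $V_i\subseteq\Omega_i^3$ be a nonempty set such that each of the three coordinates of a uniformly random element of $V_i$ is uniform on $\Omega_i$. Independently for each $i$, choose $(x_i,y_i,z_i)$
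\[
\text{uniformly from $V_i$ with probability $\tfrac13$,}\qquad
\text{uniformly from $\Omega_i^3$ with probability $\tfrac23$.}
\]
This defines random points $x,y,z\in\Omega$.

\begin{lemma}\label{three}
If $f,g,h:\Omega\to[0,\infty)$ have averages $\bar f,\bar g,\bar h$, then
\[
\E\big[(f(x)g(y)h(z))^2\big]\ge(\bar f\,\bar g\,\bar h)^2.
\]
In particular, $\Pr(x,y,z\in A)\ge(|A|/|\Omega|)^6$ for every $A\subseteq\Omega$.
\end{lemma}

\begin{proof}
For real $u,v,w\ge-1$ we have
\begin{equation}\label{point}
(1+u)(1+v)(1+w)\ge1+u+v+w-u^2-v^2-w^2.
\end{equation}
Indeed, two of the three numbers have nonnegative product, say $vw\ge0$, and the left side minus the right side is
\[
(1+u)vw+(v+u/2)^2+(w+u/2)^2+u^2/2\ge0.
\]

Let $k=1$. The claim is trivial if one of the averages is zero, so by scaling we may assume $\bar f=\bar g=\bar h=1$. Put $D=\Var f+\Var g+\Var h$ and $T=f(x)g(y)h(z)$. By \eqref{point} with $u=f(x)-1$, $v=g(y)-1$, $w=h(z)-1$, the average of $T$ over $V_1$ is at least $1-D$. Since $T^2\ge2T-1$, the average of $T^2$ over $V_1$ is at least $1-2D$. The average of $T^2$ over $\Omega_1^3$ is $(1+\Var f)(1+\Var g)(1+\Var h)\ge1+D$. Hence
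\[
\E[T^2]\ge\tfrac13(1-2D)+\tfrac23(1+D)=1.
\]

For $k>1$, let $f_*,g_*,h_*$ be the functions on $\Omega_k$ obtained by averaging $f,g,h$ over the first $k-1$ coordinates. Condition on $(x_k,y_k,z_k)$, apply the induction hypothesis, and then apply the case $k=1$:
\[
\E\big[(f(x)g(y)h(z))^2\big]
\ge\E\big[(f_*(x_k)g_*(y_k)h_*(z_k))^2\big]
\ge(\bar f\,\bar g\,\bar h)^2.
\]
The last assertion is the case $f=g=h=1_A$.
\end{proof}

\begin{proposition}\label{count}
Let $Q>1$ be squarefree, with $N_\ell>0$ for all $\ell\mid Q$. Let $A\subseteq\{1,\dots,Q\}$ consist of integers coprime to $Q$. Let $K$ be the largest number of ordered representations of an integer as $a^3+b^3+c^3$ with $a,b,c\in A$. Then
\[
\left(\frac{|A|}{Q}\right)^6\le3K\prod_{\ell\mid Q}\left(\frac23+\frac{\ell}{3N_\ell}\right).
\]
\end{proposition}

\begin{proof}
For $\ell\mid Q$, take $\Omega_\ell=\F_\ell^\times$ and
\[
V_\ell=\{(a,b,c)\in\Omega_\ell^3:a^3+b^3+c^3=0\}.
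\]
Writing $(a,b,c)=(-uc,-vc,c)$ shows that $|V_\ell|=(\ell-1)N_\ell$. Each coordinate is uniform because $V_\ell$ is invariant under scaling. By the Chinese remainder theorem, we may regard the random points $x,y,z$ above as integers in $[1,Q]$ coprime to $Q$.

Let $m$ be the product of those $\ell$ for which we chose to sample from $V_\ell$. Conditional on $m$, the triple $(x,y,z)$ is uniform on a set of size
\[
\varphi(Q)^3\prod_{\ell\mid m}\frac{N_\ell}{(\ell-1)^2}
\ \ge\ \frac{\varphi(Q)^3}{m}\prod_{\ell\mid m}\frac{N_\ell}{\ell}.
\]
For every triple in this set, $x^3+y^3+z^3$ is a multiple of $m$ in $[1,3Q^3]$. So at most $3KQ^3/m$ of these triples lie in $A^3$, and
\[
\Pr(x,y,z\in A\mid m)\le\frac{3KQ^3}{\varphi(Q)^3}\prod_{\ell\mid m}\frac{\ell}{N_\ell}.
\]
Each prime $\ell\mid Q$ divides $m$ independently with probability $\frac13$. Averaging over $m$ and using Lemma~\ref{three}, we get
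\[
\left(\frac{|A|}{\varphi(Q)}\right)^6\le\Pr(x,y,z\in A)
\le\frac{3KQ^3}{\varphi(Q)^3}\prod_{\ell\mid Q}\left(\frac23+\frac{\ell}{3N_\ell}\right).
\]
Multiply by $(\varphi(Q)/Q)^6$ and use $\varphi(Q)\le Q$.
\end{proof}

\section{Primes with many solutions}

We first recall Gauss's formula for $N_\ell$, with its usual proof. For each $\ell\equiv1\pmod3$ there is $\rho_\ell=\sqrt\ell\,e^{i\theta_\ell}\in\Z[\omega]$ such that
\begin{equation}\label{gauss}
\rho_\ell\equiv1\pmod3,\qquad N_\ell=\ell-8-2\sqrt\ell\cos\theta_\ell.
\end{equation}
To see this, let $\chi$ be a character of $\F_\ell^\times$ of order $3$. The Jacobi sum $J=\sum_{t\ne0,1}\chi(t)\chi(1-t)$ has $|J|=\sqrt\ell$ \cite[Ch.~8, \S3]{IR}. A nonzero $t$ has $1+\chi(t)+\chi^2(t)$ cube roots, so
\[
N_\ell=\sum_{a,b=0}^2\ \sum_{t\ne0,1}\chi^a(t)\chi^b(1-t)=\ell-8+J+\bar J,
\]
since each of the six inner sums with $a\ne b$ equals $-1$. Also, $J+\ell=\sum_{t\ne0,1}(\chi(t)-1)(\chi(1-t)-1)$ is divisible by $(1-\omega)^2=-3\omega$. Thus $\rho_\ell=-J$ satisfies \eqref{gauss}.

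Call a prime $\ell$ \emph{good} if $N_\ell\ge\ell+\sqrt\ell/6$.

\begin{lemma}\label{good}
The sum of the reciprocals of the good primes diverges.
\end{lemma}

\begin{proof}
Let $M=1+3\Z[\omega]$. For $j\in\{0,1,4\}$ and real $1<s\le2$, put
\[
G(z)=(z/|z|)^j\,|z|^{-2s},\qquad L_j(s)=\sum_{z\in M}G(z).
\]
As $M$ is a translate of a plane lattice, comparison with an integral shows that these series converge absolutely and that $L_0(s)\gg1/(s-1)$.

On the other hand, $L_1(s)$ and $L_4(s)$ are bounded. For $j=1,4$ we have $G(\omega z)=\omega G(z)$. The set $\Lambda=3\Z[\omega]\setminus\{0\}$ is invariant under multiplication by $\omega$, so $\sum_{z\in\Lambda}G(z)=0$. The gradient of $G$ is $O(|z|^{-3})$ for $|z|\ge1$, uniformly in $s$, and $|z|\ge3$ on $\Lambda$. Therefore
\[
L_j(s)=1+\sum_{z\in\Lambda}\big(G(z+1)-G(z)\big)\ll1+\sum_{z\in\Lambda}|z|^{-3}\ll1\qquad(j=1,4).
\]

Up to units, the primes of $\Z[\omega]$ not dividing $3$ are $\rho_\ell$ and $\bar\rho_\ell$ for $\ell\equiv1\pmod3$, and $-q$ for rational primes $q\equiv2\pmod3$ \cite[Ch.~9, \S1]{IR}. These all lie in $M$, and the only unit in $M$ is $1$. Hence each element of $M$ is uniquely a product of them. Since $G$ is completely multiplicative, $L_j(s)=\prod_\rho(1-G(\rho))^{-1}$, with $\rho$ running over these primes. Take logarithms of absolute values. The primes $-q$ and the terms of order at least two contribute $O(\sum n^{-2})$, so
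\[
\log|L_j(s)|=2S_j(s)+O(1),\qquad\text{where}\quad
S_j(s)=\sum_{\ell\equiv1\ (3)}\frac{\cos j\theta_\ell}{\ell^s}.
\]
Thus $S_0(s)\ge\frac12\log\frac1{s-1}-O(1)$, while $S_1(s)$ and $S_4(s)$ are bounded above.

With $t=\cos\theta$, we have
\[
\cos4\theta+8\cos\theta=1+8t(1-t)+8t^4.
\]
This is at least $\frac1{10}$ when $t\ge-\frac1{10}$, and it is always at least $-9$. Consequently
\[
S_4(s)+8S_1(s)\ge\frac1{10}S_0(s)-10\sum_{\cos\theta_\ell<-1/10}\ell^{-s}.
\]
By \eqref{gauss}, the primes in the last sum have $N_\ell>\ell-8+\sqrt\ell/5$, so all but finitely many of them are good. Hence
\begin{equation}\label{density}
\sum_{\ell\text{ good}}\ell^{-s}\ge\frac1{200}\log\frac1{s-1}-O(1).
\end{equation}
Now let $s\to1^+$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $\ell_1<\ell_2<\cdots$ be the good primes. For large $k$, put $Q=\ell_1\cdots\ell_k$, and let $A$ be the set of primes up to $Q$ that do not divide $Q$. Since $k\le\log_2Q$, Chebyshev's bound gives
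\[
\frac{|A|}{Q}=\frac{\pi(Q)-k}{Q}\gg\frac1{\log Q}\ge\frac1{k\log\ell_k}.
\]
A good prime has $\ell/N_\ell\le1-1/(7\sqrt\ell)$. So each of the $k$ factors in Proposition~\ref{count} is at most $1-1/(21\sqrt{\ell_k})$. An unordered representation has at most six orderings, so the proposition gives an integer $n\le3Q^3$ with
\begin{equation}\label{final}
F_3(n)\ge\frac K6\gg(k\log\ell_k)^{-6}\exp\left(\frac{k}{21\sqrt{\ell_k}}\right).
\end{equation}
Since $\sum1/\ell_k$ diverges, we have $\ell_k\le k^{3/2}$ for infinitely many $k$. Along these $k$, the right side of \eqref{final} is $\gg(k\log k)^{-6}\exp(k^{1/4}/21)$, which tends to infinity. Thus $F_3$ is unbounded. As each $F_3(n)$ is finite, the theorem follows. \qed

\section{Two complements}\label{comp}

\paragraph{The rate of growth.}
The proof in \cite{WZ} implicitly gives, for some $c>0$,
\begin{equation}\label{rate}
F_3(n)\ge\exp\left(c\,\frac{\sqrt{\log n}}{\log\log n}\right)\quad\text{for infinitely many }n.
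\end{equation}
Our proof gives this too. Let $p_k$ be the $k$th prime. If $\ell_k>300p_k$ for all large $k$, then
\[
\sum_k\ell_k^{-s}\le\frac1{300}\log\zeta(s)+O(1)=\frac1{300}\log\frac1{s-1}+O(1),
\]
contrary to \eqref{density}. So, by Chebyshev's bound, $\ell_k\le300p_k\ll k\log k$ for infinitely many $k$. For large such $k$, the integer $n$ in \eqref{final} satisfies $\log F_3(n)\gg\sqrt{k/\log k}$ and $\log n\ll k\log k$. These integers tend to infinity, and $\sqrt t/\log t$ is increasing for large $t$. Hence $\sqrt{\log n}/\log\log n\ll\sqrt{k/\log k}$, which proves \eqref{rate}.

\paragraph{Fourth powers.}
Theorem 1.2 of \cite{WZ} says that infinitely many integers have two different unordered representations as sums of four fourth powers of distinct primes. It is proved there with the Green--Tao--Ziegler theorem. It also follows from the known coincidence
\[
7^4+239^4=157^4+227^4=3262811042
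\]
(the second term of \cite{OEIS}), in which $7$, $239$, $157$ and $227$ are all prime: add $2^4+p^4$ to both sides, for any prime $p>239$.

\begin{thebibliography}{9}
\bibitem{B} C. Borell, Positivity improving operators and hypercontractivity, \emph{Math. Z.} 180 (1982), 225--234.
\bibitem{E36} P. Erd\H{o}s, On the representation of an integer as the sum of $k$ $k$-th powers, \emph{J. London Math. Soc.} 11 (1936), 133--136.
\bibitem{E37} P. Erd\H{o}s, On the sum and difference of squares of primes, I and II, \emph{J. London Math. Soc.} 12 (1937), 133--136 and 168--171.
\bibitem{EG} P. Erd\H{o}s and R. L. Graham, \emph{Old and New Problems and Results in Combinatorial Number Theory}, L'Enseignement Math\'ematique, Geneva, 1980.
\bibitem{HHM} J. H\k{a}z\l{}a, T. Holenstein and E. Mossel, Product space models of correlation: between noise stability and additive combinatorics, \emph{Discrete Analysis} 2018:20.
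\bibitem{IR} K. Ireland and M. Rosen, \emph{A Classical Introduction to Modern Number Theory}, 2nd ed., Springer, 1990.
\bibitem{MOS} E. Mossel, K. Oleszkiewicz and A. Sen, On reverse hypercontractivity, \emph{Geom. Funct. Anal.} 23 (2013), 1062--1097.
\bibitem{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences}, sequence A003824.
\bibitem{WZ} Y. Wang and X. Zhang, Many representations as sums of three prime cubes, arXiv:2608.19262 (2026).
\end{thebibliography}

\end{document}
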